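# UNIQUENESS OF MINIMAL REDUCTION TYPES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Chua showed that the parahoric reduction types of a generic element of type $[w]$ single out one 2-special representation, provided $[w]$ lies in the image of a Kazhdan-Lusztig map. We remove the hypothesis on $[w]$ and identify the representation. We also prove that every topologically nilpotent regular semisimple element, generic or not, has a unique minimal reduction type in the affine Grassmannian. This conjecture of Yun was open in types $F_4$, $E_6$, $E_7$ and $E_8$.

## 1. INTRODUCTION

1.1. **Preliminary notation.** Throughout, $G$ is a connected complex reductive group, $T\subset B$ are a maximal torus and a Borel subgroup, and $W$ is the Weyl group. Put $F=\mathbb C((t))$ and $\mathcal O=\mathbb C[[t]]$. The Iwahori subgroup attached to $B$ is $I$, and $\mathrm{Fl}=G(F)/I$. A parahoric subgroup $P\supset I$ has Lie algebra $\mathfrak p$, pro-nilpotent radical $\mathfrak p^+$ and Levi quotient $G_P$, with Lie algebra $\mathfrak g_P$ and Weyl group $W_P\subset W$.

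For a nilpotent orbit $O\subset\mathfrak g_P$, we write $d_O$ for the dimension of its Springer fibers, $E_O$ for its Springer representation, and $\widehat E_O=j_{W_P}^WE_O$ for the truncated induction. The $\widehat E_O$ are Lusztig's 2-special representations. They form a set $\mathrm{Irr}_*(W)$. Orbits are ordered by closure.

Let $\gamma\in\mathfrak g(F)$ be topologically nilpotent and regular semisimple, with affine Springer fiber $\mathrm{Fl}_\gamma$. Its *type* is the conjugacy class $[w]$ in $W$ that classifies its centralizer. An orbit $O\subset\mathfrak g_P$ is a *$P$-reduction type* of $\gamma$ if $O+\mathfrak p^+$ contains a conjugate of $\gamma$. These orbits form the set $\mathrm{ev}_P(\gamma)$. Following [5], let $b^*(\gamma)$ be the largest $d_O$ over all $P$ and all $O\in\mathrm{ev}_P(\gamma)$, and put
$$R(\gamma)=\{\widehat E_O\mid O\in \mathrm{ev}_P(\gamma)\text{ for some }P,\ d_O=b^*(\gamma)\}.$$
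The type of a generic element of $O+\mathfrak p^+$ is denoted $\mathrm{KL}^P(O)$ [14].

1.2. **Motivation.** Two uniqueness theorems are known for generic elements.

**Theorem 1** (Yun [23]). *For generic $\gamma$ of a given type, $\mathrm{ev}_{G(\mathcal O)}(\gamma)$ has a unique minimal element.*

**Theorem 2** (Chua [5, Theorem 4]). *If $[w]=\mathrm{KL}^P(O)$ for some $P$ and $O$, then $R(\gamma)$ is a singleton for generic $\gamma$ of type $[w]$.*

The hypothesis of Theorem 2 is restrictive. In type $E_8$ it holds for 75 of the 112 classes.

Yun conjectured that Theorem 1 holds for every $\gamma$ [23, Conjecture 1.15], and proved this in types $A$, $C$ and $G_2$. Jakob and Yun [12] studied homogeneous $\gamma$ in connection with the Deligne-Simpson problem. Wang, Wen and Wen [22] have since settled all classical types. Yun [24] has also shown that the union of the orbits in $\mathrm{ev}_{G(\mathcal O)}(\gamma)$ is open in the nilpotent cone. To our knowledge, the conjecture has remained open in the four remaining types.

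1.3. **Main results.** Lusztig [18] defined a surjection $\Phi$ from conjugacy classes of $W$ to $\mathrm{Irr}_*(W)$, using unipotent classes in all characteristics. We recall it in Section 2.2.

**Theorem 3.** *Let $[w]$ be any conjugacy class in $W$. Then $R(\gamma)=\{\Phi(w)\}$ for all $\gamma$ in a dense open subset of the elements of type $[w]$.*

Genericity cannot be dropped here (Example 15). Our second theorem shows that it can be dropped if one looks only at Springer representations.

**Theorem 4.** *For every topologically nilpotent regular semisimple $\gamma\in\mathfrak g(F)$, the set $\mathrm{ev}_{G(\mathcal O)}(\gamma)$ has a unique minimal element. Consequently $R(\gamma)$ contains at most one Springer representation of $G$.*

We prove Theorem 4 in types $F_4,E_6,E_7,E_8$ and quote [22, 23] for the classical types. In types $A$ and $E_6$ all 2-special representations are Springer representations, so there $R(\gamma)$ is a singleton for every $\gamma$.

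1.3.1. *Application to strata.* Let $\chi:\mathfrak g\to\mathfrak c=\mathfrak t/W$ be the Chevalley map. Let $Z_{P,O}$ be the regular semisimple part of $\chi(\overline O+\mathfrak p^+)$. Both theorems rest on a description of the inclusions among these sets. Each $\widehat E_O$ is naturally a space of polynomials of degree $d_O$ in $\Lambda=\mathbb C[\mathfrak t]$.

**Theorem 5.** *We have $Z_{P,O}\subset Z_{Q,O'}$ if and only if $\widehat E_O$ lies in the ideal of $\Lambda$ generated by $\widehat E_{O'}$.*

The case of equality is [5, Theorem 7], from which Chua deduces Lusztig's conjectural description of the strata of $G$. Our proof of Theorem 5 involves no casework and does not use Theorem 2. In particular it avoids [5, Lemma 31], which fails as stated when the Levi subgroup is $T$.

1.4. **Paper overview.** Section 2 collects the results we quote. Section 3 proves Theorem 5, by an affine version of the theory of Joseph [13] and Hotta [11] on equivariant classes of orbital varieties. Section 4 deduces Theorem 3 by localization to a Levi subgroup. It then shows that many intersections $Z_{P,O}\cap Z_{Q,O'}$ are controlled by generic elements. The dimension count there is modelled on the one Finkelberg, Kazhdan and Varshavsky [8] make for the affine Steinberg variety. Section 5 combines this with published tables of nilpotent orbits to prove Theorem 4.

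## 2. BACKGROUND

2.1. **Springer representations.** In this subsection the characteristic is arbitrary, and we identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Over $\mathbb C$ we do not distinguish unipotent classes from nilpotent orbits. Let $C$ be a unipotent class, with Springer representation $E_C$ and Springer fibers $\mathcal B_u$ of dimension $d_C$. The class of the identity corresponds to the sign character. We use two standard facts [3, 16].

**(S1)** $E_C$ occurs once in $\Lambda^{d_C}$ and not in lower degrees, so we regard it as a subspace of $\Lambda$. The Chern class map $\Lambda\to H^*(\mathcal B_u)$ is $W$-equivariant. If $u\in\overline C$, then $\int_Yf\neq0$ for some $f\in E_C$ and some subvariety $Y\subset\mathcal B_u$ of dimension $d_C$. (The case $u\in C$ implies the general case by specializing cycles.)

**(S2)** If the representation attached to a pair $(C,\mathcal L)$ occurs in $H^*(\mathcal B_u)$, then $u\in\overline C$.

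By the definition of truncated induction, $\widehat E_O$ is the $W$-span of $E_O\subset\Lambda^{d_O}$. It is irreducible, occurs once in this degree, and does not occur in lower degrees. For $E=\widehat E_O$ we put $b_E=d_O$.

**Lemma 6.** *Let $M\subset G$ be a Levi subgroup, and let $C\subset G$ and $C'\subset M$ be unipotent classes.*

1. *If the representation attached to $(C',\mathcal L)$ occurs in $E_C|_{W_M}$, then $C'\subset\overline C$.*
2. *If $C'\subset C$, then $E_{C'}$ occurs in $E_C|_{W_M}$.*

*Proof.* Let $U$ be the unipotent radical of a parabolic subgroup with Levi factor $M$, and put $n=\dim C-\dim C'$. For $u\in C'$ we have $\dim(C\cap uU)\le n/2$. The multiplicity in (1) is that of $\mathcal L$ in the local system with stalks $H^n_c(C\cap uU)$. These statements are [16, Proposition 1.2, Theorem 8.3].

Choose a central cocharacter $z$ of $M$ which contracts $U$. If $C\cap uU$ is nonempty, contraction gives $u\in\overline C$. This proves (1).

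In (2), $C'$ is open in the fixed locus of $z$ on the smooth variety $C$. So the attracting and repelling sets $C\cap uU$ and $C\cap uU^-$ have dimensions adding up to $n$, and both attain the bound. The local system is then a nonzero permutation representation on irreducible components, and it contains the trivial one. □

2.2. **Lusztig's map.** For $p$ zero or prime, let $G^{(p)}$ be the group in characteristic $p$ with the root datum of $G$. Let $\mathrm{Irr}_p(W)$ be its set of Springer representations. Lusztig [17] attaches to $[w]$ a unipotent class $\Phi^p(w)$ of $G^{(p)}$. Call its Springer representation $E_p(w)$. The following facts come from [17] and [18, §§1, 2, 4.1]; see also [19, §0].

**(L1)** $\mathrm{Irr}_0(W)\subset \mathrm{Irr}_p(W)$ for all $p$, and $\mathrm{Irr}_*(W)=\bigcup_p\mathrm{Irr}_p(W)$.

**(L2)** Let $w$ be elliptic in the Weyl group $W_M$ of a Levi subgroup. Then $\Phi^p(w)$ contains the class $\Phi^p_M(w)$ of $M^{(p)}$, and the Springer representation of $\Phi_M^p(w)$ does not depend on $p$.

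**(L3)** If $G$ is almost simple, at most one prime $p$ has $E_p(w)\notin\mathrm{Irr}_0(W)$. One sets $\Phi(w)=E_p(w)$ if such a prime exists, and $\Phi(w)=E_0(w)$ otherwise. The map $\Phi$ depends only on the Coxeter group $W$.

For general $G$, the map $\Phi$ is defined factor by factor.

2.3. **Subsets of $L^\heartsuit\mathfrak c$.** Let $L^\heartsuit\mathfrak c\subset\mathfrak c(\mathcal O)$ be the topologically nilpotent regular semisimple locus, and let $\mathfrak n=\mathrm{Lie}\,I^+$. Topological notions are as in [5, 23]. They are defined modulo a large power of $t$, on each locus where the discriminant has bounded valuation. Codimensions in $\mathfrak c(\mathcal O)$ are measured inside the topologically nilpotent locus.

Regular semisimple elements with the same image under $\chi$ are $G(F)$-conjugate. Hence $\chi(\gamma)\in Z_{P,O}$ exactly when $\mathrm{ev}_P(\gamma)$ contains an orbit $\le O$. We write $Z_O$ when $P=G(\mathcal O)$. We need four more facts.

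**(G1)** $L^\heartsuit\mathfrak c$ is partitioned into irreducible, locally closed root valuation strata, finitely many for each valuation of the discriminant. The type of $\gamma$ and $\delta=\dim\mathrm{Fl}_\gamma$ are constant on a stratum. A stratum has codimension at least $\delta$. Equality holds for exactly one stratum of each type $[w]$. This is the *shallow* stratum $\mathfrak c_w$, and it is dense among the elements of type $[w]$. We denote its codimension by $\delta_w$. See [2], [10, Theorem 8.2.2] and [23, Lemma 4.2].

**(G2)** The map $\chi:\mathrm{Lie}\,I\to\mathfrak c(\mathcal O)$ is flat [1]. It sends constructible sets on which the discriminant has bounded valuation to constructible sets [23, Lemma 5.2].

**(G3)** $Z_{P,O}$ is closed in $L^\heartsuit\mathfrak c$ ([23, Lemma 5.3], [4, Lemma 18]).

**(G4)** If $w$ is elliptic, then $\mathrm{KL}^{G(\mathcal O)}(\Phi^0(w))=[w]$ [23, Theorem 1.14].

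**Lemma 7.** *Let $Y\subset\mathfrak n$ be nonempty and constructible, with $\chi(Y)$ inside a single stratum $\Sigma$. Let $\delta$ be the dimension of the affine Springer fibers over $\Sigma$. If $\operatorname{codim}_{\mathfrak n}Y\le\delta$, then equality holds, $\Sigma$ is shallow, and $\chi(Y)$ is dense in $\Sigma$.*

*Proof.* By (G1) and (G2),
$$\delta\le\operatorname{codim}\Sigma\le\operatorname{codim}\chi(Y)\le\operatorname{codim}Y\le\delta.\qquad\square$$

The next statement is [5, Propositions 17, 18], which extend [23, Theorem 6.1].

**Corollary 8.** *If $[w]=\mathrm{KL}^P(O)$, then $Z_{P,O}=\overline{\mathfrak c_w}$ and $\delta_w=d_O$.*

*Proof.* A dense, open, $P$-stable subset of $O+\mathfrak p^+$ maps into one stratum. Its intersection with $\mathfrak n$ has codimension $d_O$. We have $d_O\le\delta$, because $\mathrm{Fl}_\gamma$ contains a Springer fiber of $O$. Apply Lemma 7 and (G3). □

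## 3. CHERN CLASSES ON AFFINE SPRINGER FIBERS

3.1. **An ideal attached to $\gamma$.** The line bundles $G(F)\times^I\lambda$ give a ring map $\Lambda\to H^*(\mathrm{Fl}_\gamma)$. Let $K_\gamma$ be its kernel. We say that $\gamma$ *detects* a graded subspace of $\Lambda$ if $\int_Yf\ne0$ for some homogeneous $f$ in the subspace and some projective subvariety $Y\subset\mathrm{Fl}_\gamma$ of dimension $\deg f$.

The following lemma is a variant of [5, Lemma 21]. The same Chern classes are studied in [24].

**Lemma 9.** *The ideal $K_\gamma$ is $W$-stable. Moreover:*

1. *If $\chi(\gamma)\in Z_{P,O}$, then $\gamma$ detects $E_O$.*
2. *If the representation of $W_P$ attached to $(O,\mathcal L)$ occurs in $\Lambda/K_\gamma$, then $\chi(\gamma)\in Z_{P,O}$.*

*In particular, $\chi(\gamma)\in Z_{P,O}$ if and only if $\widehat E_O\not\subset K_\gamma$.*

*Proof.* The projection $\rho$ from $\mathrm{Fl}_\gamma$ to the affine Springer fiber in $G(F)/P$ is a base change of the Grothendieck resolution $[\widetilde{\mathfrak g}_P/G_P]\to[\mathfrak g_P/G_P]$. So $W_P$ acts on $R\rho_*\mathbb C$, and the map $\Lambda=H^*([\widetilde{\mathfrak g}_P/G_P])\to H^*(\mathrm{Fl}_\gamma)$ is $W_P$-equivariant. The case $P=G(\mathcal O)$ shows that $K_\gamma$ is $W$-stable.

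The fibers of $\rho$ are the Springer fibers of the $P$-reduction types, so (1) follows from (S1). If no reduction type lies in $\overline O$, then by (S2) the $(O,\mathcal L)$-isotypic summand of $R\rho_*\mathbb C$ has zero stalks. This gives (2). □

Thus $Z_{P,O}$ depends only on $E=\widehat E_O$, and we denote it by $Z_E$. Since $d_O$ strictly increases as $O$ degenerates,

(1) $\qquad R(\gamma)=\{E\in\mathrm{Irr}_*(W)\mid \chi(\gamma)\in Z_E,\text{ and }b_E\text{ is maximal with this property}\}.$

3.2. **Equivariant classes.** For $y=gI$, put $\mathfrak n_y=\mathrm{Ad}(g)\mathfrak n$. A topologically nilpotent $\gamma$ has $\mathrm{Fl}_\gamma=\{y\mid\gamma\in\mathfrak n_y\}$.

Let $\Omega\subset\mathrm{Fl}$ be a finite union of Schubert varieties. Choose $N$ with $t^N\mathfrak n\subset\mathfrak n_y$ for all $y\in\Omega$, and put
$$\bar{\mathfrak n}=\mathfrak n/t^N\mathfrak n,\qquad \mathcal Z=\{(\gamma,y)\in\bar{\mathfrak n}\times\Omega\mid\gamma\in\mathfrak n_y\}.$$
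The projection $\pi:\mathcal Z\to\bar{\mathfrak n}$ is projective and $T$-equivariant. We use equivariant Chow groups with complex coefficients, so that $A^T_*(\bar{\mathfrak n})=\Lambda$. An element $f\in\Lambda$ acts on $A_*^T(\mathcal Z)$ through the equivariant Chern classes of the line bundles above. We write this action as $f\cap{}$.

**Lemma 10.** *Let $\mathfrak a\subset\Lambda$ be a $W$-stable ideal. Then $\pi_*(f\cap\xi)\in\mathfrak a$ for all $f\in\mathfrak a$ and $\xi\in A_*^T(\mathcal Z)$.*

*Proof.* The part $\mathcal Z_v$ of $\mathcal Z$ over a Schubert cell $IvI/I$ is a vector bundle over that cell. For each $v$, let $\xi_v$ be a class supported over the closure of the cell which restricts to a nonzero multiple of $[\mathcal Z_v]$. Any such classes generate $A^T_*(\mathcal Z)$ as a module over $A^*_T(\mathrm{pt})$. So it suffices to treat one choice of $\xi_v$.

Write $v=\omega s_1\cdots s_\ell$, reduced, with $\omega$ of length zero. Let $\mathrm{BS}$ be the Bott-Samelson variety of galleries $(y_0=\omega I,y_1,\dots,y_\ell)$. It is a tower of $\mathbb P^1$-bundles, with relative tangent bundles $\mathcal T_1,\dots,\mathcal T_\ell$.

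On $\bar{\mathfrak n}\times\mathrm{BS}$ the condition $\gamma\in\mathfrak n_{y_0}$ always holds. On the locus where $\gamma\in\mathfrak n_{y_{i-1}}$, the element $\gamma$ defines a vector field on the $i$-th projective line. It vanishes at $y_i$ exactly when $\gamma\in\mathfrak n_{y_i}$. Taking the localized Euler classes of these sections in turn gives a class supported where $\gamma\in\mathfrak n_{y_i}$ for all $i$. Let $\xi_v$ be its image under $(\gamma,y_\bullet)\mapsto(\gamma,y_\ell)$.

Over the open cell the gallery is minimal, so $\mathfrak n_{y_0}\cap\mathfrak n_{y_\ell}\subset\mathfrak n_{y_i}$ for all $i$. There the zero locus is $\mathcal Z_v$, which has the expected codimension $\ell$. Hence $\xi_v$ is a class of the required kind.

Now $\prod_i c_1(\mathcal T_i)$ is the equivariant Euler class of $\mathrm{BS}$. By the localization formula,
$$\pi_*(f\cap\xi_v)=\int_{\mathrm{BS}}y_\ell^*f\cdot\prod_ic_1(\mathcal T_i)=\sum_{\epsilon\in\{0,1\}^\ell}\omega s_1^{\epsilon_1}\cdots s_\ell^{\epsilon_\ell}f,$$
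where the affine Weyl group acts through $W$. This sum lies in $\mathfrak a$. □

Let $\mathfrak n_P$ be the image of $\mathfrak n$ in $\mathfrak g_P$. Fix an irreducible component $V$ of $O\cap\mathfrak n_P$, and put $X=\overline V+\mathfrak p^+$. This is a $T$-stable irreducible subset of $\mathfrak n$ of codimension $d_O$. Its class $[X]\in\Lambda^{d_O}$ is nonzero, since the weights of $\mathfrak n_P$ lie in an open half-space.

A *very general* point of $X$ means a point outside a countable union of proper closed subsets. Such points exist because $\mathbb C$ is uncountable.

**Proposition 11.** *Let $\gamma\in X$ be very general. Then every $W$-stable graded ideal detected by $\gamma$ contains $\widehat E_O$.*

*Proof.* Exhaust $\mathrm{Fl}$ by a sequence of sets $\Omega$ as above, and write $\bar X$ for the image of $X$ in $\bar{\mathfrak n}$. Each relative Hilbert scheme of $\pi^{-1}(\bar X)\to\bar X$ has countably many irreducible components. They are $T$-stable and projective over $\bar X$. Take $\gamma$ regular semisimple and outside the images of all components that do not dominate $\bar X$.

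Suppose that $\gamma$ detects $\mathfrak a$, by means of $f$ and $Y$. Then $Y$ is a point of a dominating component $H$, for some $\Omega$. Let $\mathcal U\to H$ be the universal family and $L$ a $T$-linearized relatively ample line bundle on $H$. Put $m=\dim H-\dim\bar X$, and let $\xi$ be the image in $A^T_*(\mathcal Z)$ of $c_1(L)^m\cap[\mathcal U]$.

The class $\pi_*(f\cap\xi)$ is supported on $\bar X$ and has dimension $\dim\bar X$. It is therefore a multiple of $[X]$, and the multiple can be computed on a general fiber:
$$\pi_*(f\cap\xi)=c\Big(\int_Yf\Big)[X],\qquad c>0.$$
By Lemma 10, $[X]\in\mathfrak a$.

By Lemma 9(1), this applies to the ideal generated by $\widehat E_O$. Comparing degrees gives $[X]\in\widehat E_O$. Since $[X]\neq0$ and $\widehat E_O$ is irreducible, any $W$-stable ideal containing $[X]$ contains $\widehat E_O$. □

3.3. **Proof of Theorem 5.** Put $E=\widehat E_O$ and $E'=\widehat E_{O'}$. Suppose that $E\subset\Lambda E'$. If $E\not\subset K_\gamma$, then $E'\not\subset K_\gamma$. So $Z_E\subset Z_{E'}$ by Lemma 9.

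Conversely, suppose that $Z_E\subset Z_{E'}$. A very general $\gamma\in X$ has $\chi(\gamma)\in Z_{E'}$, so it detects $\Lambda E'$. Proposition 11 gives $E\subset\Lambda E'$. □

## 4. REDUCTIONS

The sets $Z_{P,O}$ and $\mathfrak c_w$ depend only on $\mathfrak g$, and they are products over the simple factors and the center. So it suffices to prove Theorems 3 and 4 for almost simple $G$, which we now assume.

4.1. **Levi subgroups.** Fix $w\in W$ and a standard Levi subgroup $M$ such that, after conjugation, $w$ is elliptic in $W_M$. Let $O_M=\Phi^0_M(w)$, and let $E_M\subset\Lambda$ be its Springer representation. By (G4) and Corollary 8, applied to $M$, the set $Z^M_{O_M}$ contains all elements of type $[w]$ for $M$, and its general element has this type.

**Proposition 12.** *Let $E\in\mathrm{Irr}_*(W)$.*

1. *If $E_M$ occurs in $E|_{W_M}$, then $\mathfrak c_w\subset Z_E$.*
2. *Suppose that $\mathfrak c_w\subset Z_E$. Then $\mathrm{Hom}_{W_M}(E,\Lambda/\mathfrak a)\neq0$ for every $W_M$-stable graded ideal $\mathfrak a$ not containing $E_M$.*

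*Proof.* (1) Write $E=\widehat E_O$ with $O\subset\mathfrak g_P$. Then $E_O$ occurs in the restriction of $\mathrm{Ind}_{W_M}^WE_M$ to $W_P$. By Mackey's formula, after conjugating $(P,O)$ by an element of $W$, the representations $E_O$ and $E_M$ have a common constituent on $W_P\cap W_M$.

The group $W_P\cap W_M$ is the Weyl group of the parahoric subgroup $P_M=P\cap M(F)$ of $M(F)$. The Levi quotient of $P_M$ is a Levi subgroup of $G_P$. Let the common constituent be attached to $(O',\mathcal L)$. By Lemma 6(1), $O'\subset\overline O$.

Any point of $\mathfrak c_w$ is $\chi(\gamma)$ for some $\gamma\in\mathfrak m(F)$ of type $[w]$. By Lemma 9 for $M$, the representation $E_M$ embeds in $\Lambda/K^M_\gamma$. Now apply Lemma 9(2) to $P_M$, which is conjugate under the affine Weyl group of $M$ to a standard parahoric. It shows that $\gamma$ has a $P_M$-reduction type in $\overline{O'}$. Hence $\chi(\gamma)\in Z_{P,O}$.

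(2) Apply Proposition 11 to $M$ and $O_M$. We obtain $\gamma\in\mathfrak m(F)$, regular semisimple in $\mathfrak g(F)$ and of type $[w]$, such that $\mathfrak a$ integrates to zero on every subvariety of $\mathrm{Fl}^M_\gamma$. By (G1) and (G3), $\chi(\gamma)\in Z_E$. So $\int_Yf\ne0$ for some $f\in E$ and some $Y\subset\mathrm{Fl}_\gamma$.

Let $z$ be a cocharacter of $T$ with centralizer $M$. It defines an action of $\mathbb G_m$ on $\mathrm{Fl}_\gamma$. Replacing $Y$ by its limit, we may assume that $Y$ is an invariant cycle. The fixed locus is a disjoint union of copies of $\mathrm{Fl}_\gamma^M$, indexed by the minimal representatives $v$ of $W_M\backslash W$. On the $v$-th copy, the equivariant lift of $f$ restricts to $(vf)(\,\cdot+\varepsilon z)$, where $\varepsilon$ is the equivariant parameter.

Suppose that $\mathrm{Hom}_{W_M}(E,\Lambda/\mathfrak a)=0$. The map $h\mapsto h(\,\cdot+z)$ is $W_M$-equivariant, so it sends $E$ into $\mathfrak a$. As $\mathfrak a$ is graded and $E$ is homogeneous, every coefficient of $(vf)(\,\cdot+\varepsilon z)$ lies in $\mathfrak a$. By the localization theorem [7], $[Y]$ is a $\mathbb C[\varepsilon^{\pm1}]$-linear combination of cycles in the fixed locus. Therefore $\int_Yf=0$, a contradiction. □

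**Corollary 13.** *For every $p$, we have $\mathfrak c_w\subset Z_{E_p(w)}$. If $C$ is a unipotent class of $G^{(p)}$ with $\mathfrak c_w\subset Z_{E_C}$, then $\Phi^p(w)\le C$.*

*Proof.* Let $u\in\Phi^p_M(w)$. By (L2), its Springer representation for $M^{(p)}$ is $E_M$. The first claim follows from Lemma 6(2) and Proposition 12(1).

For the second, let $\mathfrak a$ be the kernel of $\Lambda\to H^*(\mathcal B^M_u)$. By (S1), it does not contain $E_M$. By Proposition 12(2), some constituent of $E_C|_{W_M}$ occurs in $H^*(\mathcal B_u^M)$. If it is attached to $(C',\mathcal L)$, then $u\in\overline{C'}\subset\overline C$ by (S2) and Lemma 6(1). □

4.2. **Proof of Theorem 3.** Remove from $\mathfrak c_w$ the finitely many closed sets $Z_E$ that do not contain it. What remains is dense and open. By (1), we must show that $\Phi(w)$ is the only $E$ with $\mathfrak c_w\subset Z_E$ and $b_E$ maximal.

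Suppose that $\mathfrak c_w\subset Z_E$. By (L1), $E\in\mathrm{Irr}_p(W)$ for some $p$. For any such $p$, Corollary 13 gives

(2) $\qquad b_E\le b_{E_p(w)}$, with equality only if $E=E_p(w)$.

Applying (2) to $E=E_0(w)$ shows that either $E_p(w)=E_0(w)$, or $E_p(w)$ has strictly larger $b$-invariant. In the second case $E_p(w)\notin\mathrm{Irr}_0(W)$, by (2) with $p=0$. By (L3), the second case occurs for at most one $p$, and then $E_p(w)=\Phi(w)$. If it never occurs, all $E_p(w)$ equal $\Phi(w)$. In either situation $\Phi(w)$ is the unique maximum. □

We will need a symmetry in type $F_4$. It is an instance of the Langlands duality studied in [4].

**Corollary 14.** *Let $G$ be of type $F_4$. Let $\tau$ be the isometry of $\mathfrak t$ that induces the nontrivial automorphism of the Coxeter graph. Then $\tau\mathfrak c_w=\mathfrak c_{\tau(w)}$ and $\tau Z_E=Z_{\tau E}$.*

*Proof.* The map $\tau$ permutes the root hyperplanes, which gives the first equality. By Corollary 8, $Z_E=\overline{\mathfrak c_w}$ for some $w$ with $\delta_w=b_E$. Since $b^*(\gamma)\le\dim\mathrm{Fl}_\gamma$, Theorem 3 gives $E=\Phi(w)$. By (L3), $\tau E=\Phi(\tau(w))$, so $\overline{\mathfrak c_{\tau(w)}}\subset Z_{\tau E}$. Both sets are irreducible of codimension $b_E$. □

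**Example 15.** Let $G=Sp_4$, and let $\Pi$ be the sum of the three affine simple root vectors. The matrix $\Pi^4$ is a nonzero scalar multiple of $t$. Put $\gamma=\Pi^3\in\mathfrak{sp}_4(F)$. All its root valuations equal $3/4$, so $\dim\mathrm{Fl}_\gamma=(6-2)/2=2$.

The element $\gamma$ is a sum of affine root vectors of height 3. Its reduction for $G(\mathcal O)$ is therefore a highest root vector. Its reduction for the parahoric with Levi quotient $SL_2\times SL_2$ is zero. Both orbits have $d_O=2$. With long roots $\pm 2x_i$, the two representations $\widehat E_O$ are spanned by $x_1^2-x_2^2$ and by $x_1x_2$. So $R(\gamma)$ has two elements.

4.3. **Pure orbits.** Call a nilpotent orbit $O$ in a reductive Lie algebra *pure* if, for every nilradical $\mathfrak u$ of a parabolic subalgebra, all components of $O\cap\mathfrak u$ have dimension $\frac12\dim O$. For Borel subalgebras this condition always holds [21], so only the lower bound is ever in question. A related question for Spaltenstein varieties is studied in [15]. The zero orbit is pure, and so is a product of pure orbits.

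**Lemma 16.** *The following orbits are pure:*

1. *the minimal orbit of a simply-laced simple Lie algebra;*
2. *the orbit $(2^{2r},1^{2n-4r})$ of $\mathfrak{so}_{2n}$, for $2r<n$.*

*Proof.* (1) Take $\mathfrak u$ standard. By the Bruhat decomposition, $O\cap\mathfrak u$ is the union of the orbits $Be_\beta$, where $\beta$ runs over the roots of $\mathfrak u$.

Suppose that $\beta$ is not simple. We claim that $\beta-\alpha$ is a root of $\mathfrak u$ for some simple $\alpha$. Whenever $(\beta,\alpha)>0$, the difference $\beta-\alpha$ is a root. If it is not a root of $\mathfrak u$, then $\alpha$ is the only simple root of $\mathfrak u$ occurring in $\beta$, and it has coefficient one. If this held for every $\alpha$ with $(\beta,\alpha)>0$, we would get $2=(\beta,\beta)\le(\beta,\alpha)=1$. This proves the claim.

For such $\alpha$ we have $e_\beta\in\overline{Be_{\beta-\alpha}}$. So the components of $O\cap\mathfrak u$ are the closures of the $Be_\alpha$ with $\alpha$ simple. These are also components of the intersection of $O$ with the nilradical of $\mathfrak b$, so they have dimension $\frac12\dim O$.

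(2) Write $\mathfrak{so}_{2n}=\wedge^2\mathbb V$. Choose a grading of $\mathbb V$, with $\mathbb V_i$ dual to $\mathbb V_{-i}$, such that $\mathfrak u=(\wedge^2\mathbb V)_{>0}$. Let $H$ be the corresponding parabolic subgroup. A point $x\in O$ is a nondegenerate element of $\wedge^2A$, for a unique isotropic subspace $A$ of dimension $2r$. Put $A'=A^\perp/A$. The tangent space at $A$ to the isotropic Grassmannian is an extension of $A^*\otimes A'$ by $\wedge^2A^*$. Hence
$$\tfrac12\dim O=r\dim A'+\tbinom{2r}2.$$

Let $Y$ be a component of $O\cap\mathfrak u$. Choose $x\in Y$ lying on no other component, and such that all the numbers $\dim(A\cap\mathbb V_{\ge i})$ are minimal on $Y$. Conjugating by $H$, we may assume that $A$ is graded. By the normal form of an alternating form relative to a flag, we may further assume that
$$x=\sum_{k=1}^r a_k\wedge a_k'$$
for a homogeneous basis of $A$. Since $x\in\mathfrak u$, we have $\deg a_k+\deg a'_k>0$.

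We claim that $A'$ has no weight $\nu$ with $-\deg a_k'<\nu<\deg a_k$. Otherwise, choose an isotropic vector $a\in A^\perp\setminus A$ of degree $\nu$. This is possible for $\nu=0$ as well, because $\dim A'_0$ is even. Replacing $a_k$ by $a_k+sa$ gives a curve through $x$ in $O\cap\mathfrak u$, hence in $Y$. Along this curve $\dim(A\cap\mathbb V_{\ge\deg a_k})$ drops, contrary to the choice of $x$.

The weights of $A'$ are symmetric about zero. So the claim gives
$$\dim A'_{\ge\deg a_k}+\dim A'_{\ge\deg a_k'}=\dim A'$$
for each $k$. Summing over $k$ gives $\dim(A^*\otimes A')_{\ge0}=r\dim A'$. Finally, $Y$ contains the $H$-translates of all nondegenerate elements of $(\wedge^2A)_{>0}$. Therefore
$$\dim Y\ge\dim(A^*\otimes A')_{\ge0}+\dim(\wedge^2A^*)_{\ge0}+\dim(\wedge^2A)_{>0}=\tfrac12\dim O.\qquad\square$$

4.4. **Intersections.** We say that $E\in\mathrm{Irr}_*(W)$ is of *pure type* if $E=\widehat E_O$ for a pair $(P,O)$ such that every orbit in $\overline O$ is pure. It is of *sign type* if we can take $O=0$, that is, if $E=j^W_{W_P}\mathrm{sgn}$. We apply the same words to a nilpotent orbit of $\mathfrak g$ through its Springer representation.

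**Proposition 17.** *If $E$ is of pure type and $E'$ is of sign type, then $Z_E\cap Z_{E'}$ is a union of sets of the form $\overline{\mathfrak c_w}$.*

*Proof.* Write $Z_E=Z_{P,O}$ and $Z_{E'}=Z_{Q,0}$. A point of the intersection is $\chi(\gamma)$, where $\gamma$ lies in $O_1+\mathfrak p^+$ for a pure orbit $O_1\le O$, and also in a conjugate of $\mathfrak q^+$. By the Bruhat decomposition, we may replace $Q$ by a conjugate under the extended affine Weyl group and assume that $\gamma\in\mathfrak q^+$.

Let $P$ and $Q$ be attached to the points $x$ and $x'$ of the standard apartment. Define three counts of affine roots $\beta$:
$$m=\#\{\beta(x)>0>\beta(x')\},\quad k=\#\{\beta(x)=0<\beta(x')\},\quad k'=\#\{\beta(x)>0=\beta(x')\}.$$
Let $N_P$ and $N_Q$ be the numbers of positive roots of $G_P$ and $G_Q$. Then:

- $k-k'=N_P-N_Q$;
- $P/(P\cap Q)$ has dimension $m+k$;
- $\mathfrak p^+\cap\mathfrak q^+$ has codimension $m+k'$ in $\mathfrak p^+$.

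The image $\mathfrak u$ of $\mathfrak p\cap\mathfrak q^+$ in $\mathfrak g_P$ is the nilradical of a parabolic subalgebra. Let $V$ be a component of $O_1\cap\mathfrak u$ containing the image of $\gamma$. By purity, $\dim V=\frac12\dim O_1$. Let $X$ be the preimage of $V$ in $\mathfrak p\cap\mathfrak q^+$. It is irreducible, contains $\gamma$, and is stable under $P\cap Q$. Its regular semisimple elements map into $Z_E\cap Z_{E'}$.

Let $X^\circ\subset X$ be a dense, open, $(P\cap Q)$-stable subset that maps into one stratum. Let $\delta$ be the dimension of the affine Springer fibers on this stratum. Working modulo $t^N\mathfrak p^+$ for large $N$, consider
$$\mu:P\times^{P\cap Q}X^\circ\longrightarrow O_1+\mathfrak p^+.$$
The dimension of the source minus that of the target is
$$(m+k)+\dim V-(m+k')-\dim O_1=N_P-N_Q-\tfrac12\dim O_1=d_{O_1}-N_Q.$$

The fiber of $\mu$ over $\gamma'$ embeds in $\{gQ\mid\gamma'\in\mathrm{Ad}(g)\mathfrak q^+\}$. Over this set $\mathrm{Fl}_{\gamma'}$ contains the full flag variety of $G_Q$. So the fibers of $\mu$ have dimension at most $\delta-N_Q$. It follows that the image of $\mu$ has codimension at most $\delta-d_{O_1}$ in $O_1+\mathfrak p^+$.

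The image is $P$-stable, so it has the same codimension in every fiber $e+\mathfrak p^+$ over $O_1$. Also $O_1\cap\mathfrak n_P$ has codimension $d_{O_1}$ in $\mathfrak n_P$. Hence the image meets $\mathfrak n$ in a set $Y$ of codimension at most $\delta$.

By Lemma 7, $\chi(Y)=\chi(X^\circ)$ is dense in some $\mathfrak c_w$. Since $X^\circ$ is dense in $X$, we have $\chi(\gamma)\in\overline{\mathfrak c_w}$. By (G3), $\overline{\mathfrak c_w}\subset Z_E\cap Z_{E'}$. □

Call two nilpotent orbits $O,O'\subset\mathfrak g$ *compatible* if $Z_O\cap Z_{O'}$ is a union of sets $\overline{\mathfrak c_w}$.

**Lemma 18.** *Let $O$ be minimal in $\mathrm{ev}_{G(\mathcal O)}(\gamma)$. If $\chi(\gamma)\in Z_{O'}$ and $O'$ is compatible with $O$, then $O\le O'$.*

*Proof.* Choose $w$ with $\chi(\gamma)\in\overline{\mathfrak c_w}\subset Z_O\cap Z_{O'}$, and put $O_w=\Phi^0(w)$. By Corollary 13 with $p=0$, we have $O_w\le O$, $O_w\le O'$ and $\chi(\gamma)\in Z_{O_w}$. Minimality forces $O=O_w$. □

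## 5. PROOF OF THEOREM 4

5.1. **Strategy.** The second assertion of the theorem follows from the first. Indeed, let $O_\gamma$ be the unique minimal element. If $E_O\in R(\gamma)$, then $O\ge O_\gamma$ and $d_O\ge d_{O_\gamma}$, so $O=O_\gamma$.

The first assertion holds in the classical types by [22, Theorem 1.3 (the main theorem)] and [23]. In type $G_2$ the orbits are totally ordered.

In the other types, suppose that $O\neq O'$ are both minimal in $\mathrm{ev}_{G(\mathcal O)}(\gamma)$. They are incomparable, so by Lemma 18 they are not compatible. In particular, by Proposition 17, it cannot be that one is of sign type and the other of pure type.

We take our data from the following sources.

- Closure relations are in [21] and [9].
- Richardson orbits are of sign type, with $P\subset G(\mathcal O)$. They are listed, with all other induced orbits, in [6]. This also covers the table entries below in which $G_P$ is a Levi subgroup of $G$.
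- The remaining truncated inductions are in Sommers' tables [20, §9]. There the zero orbit, the minimal orbit and $(2^4,1^{2n-8})$ appear through their duals: the regular orbit, the subregular orbit and $D_n(a_2)$.

In types $E_6,E_7,E_8$, the tables below account for all non-Richardson orbits. In the tables of sign type, if two classes of subsystems have the stated type, we mean the one that is not a Levi subsystem. In the tables of pure type, the last column gives the orbit in the first simple factor of $\mathfrak g_P$, and the orbit in any other factor is zero. Lemma 16 applies to these orbits and to all orbits in their closures.

5.2. **Type $F_4$.** Only seven orbits fail to be comparable with every orbit:
$$B_3,\quad C_3,\quad A_2,\quad\widetilde A_2,\quad B_2,\quad\widetilde A_2+A_1,\quad A_2+\widetilde A_1.$$
The first four are Richardson. The Springer representations of the last three are the truncated inductions of the sign character from the subdiagrams $A_3$, $A_2+\widetilde A_2$ and $A_3+\widetilde A_1$ of the affine diagram of $G^\vee$.

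The map $\tau$ carries the parahoric Weyl subgroups of $G^\vee$ to those of $G$. So $\tau E_O$ is of sign type for all seven orbits. By Proposition 17 and Corollary 14, any two of them are compatible. This is a contradiction.

5.3. **Type $E_6$.** There are six non-Richardson orbits. The orbits $A_5$, $A_3+A_1$, $2A_2+A_1$ and $3A_1$ are of sign type, with $G_P$ of type $4A_1$, $A_3+2A_1$, $3A_2$ and $A_5+A_1$ respectively. The orbits $A_1$ and $A_2+A_1$ are of pure type, coming from the minimal orbits of $E_6$ and $D_5$.

Thus $\{O,O'\}=\{A_1,A_2+A_1\}$. These two orbits are comparable, a contradiction.

5.4. **Type $E_7$.** There are sixteen non-Richardson orbits: $2A_1$ and those in Tables 1 and 2.

| Orbit | $d_O$ | $G_P$ | Orbit | $d_O$ | $G_P$ |
|---|---|---|---|---|---|
| $D_6$ | 4 | $4A_1$ | $A_3+A_2$ | 14 | $D_4+2A_1$ |
| $D_6(a_2)$ | 8 | $A_3+2A_1$ | $A_3+2A_1$ | 16 | $A_5+A_1$ |
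| $(A_5)'$ | 9 | $A_3+3A_1$ | $2A_2+A_1$ | 18 | $A_5+A_2$ |
| $A_5+A_1$ | 9 | $3A_2$ | $4A_1$ | 28 | $A_7$ |
| $D_4+A_1$ | 12 | $2A_3$ | $(3A_1)'$ | 31 | $D_6+A_1$ |

TABLE 1. Sign type in $E_7$

| Orbit | $d_O$ | $G_P$ | Orbit in $\mathfrak g_P$ |
|---|---|---|---|
| $(A_3+A_1)'$ | 17 | $D_6+A_1$ | $(2^4,1^4)$ |
| $A_3$ | 21 | $D_6$ | minimal |
| $A_2+2A_1$ | 22 | $D_6+A_1$ | minimal |
| $A_2+A_1$ | 25 | $E_6$ | minimal |
| $A_1$ | 46 | $E_7$ | minimal |

TABLE 2. Pure type in $E_7$

The orbit $2A_1$ is comparable with every orbit. Hence $O$ and $O'$ both belong to Table 2. The orbits in that table are totally ordered, a contradiction.

5.5. **Type $E_8$.** There are thirty-six non-Richardson orbits. They are those in Tables 3 and 4, together with

(3) $\qquad 2A_1,\quad A_2+A_1,\quad A_3+A_1,\quad D_4(a_1)+A_1.$

| Orbit | $d_O$ | $G_P$ | Orbit | $d_O$ | $G_P$ |
|---|---|---|---|---|---|
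| $E_7$ | 4 | $4A_1$ | $A_5+A_1$ | 19 | $A_5+A_2+A_1$ |
| $D_7$ | 7 | $A_2+4A_1$ | $A_4+A_3$ | 20 | $2A_4$ |
| $E_7(a_2)$ | 8 | $A_3+2A_1$ | $A_5$ | 22 | $D_5+2A_1$ |
| $E_6+A_1$ | 9 | $3A_2$ | $2A_3$ | 26 | $D_5+A_3$ |
| $A_7$ | 11 | $A_3+A_2+2A_1$ | $D_4+A_1$ | 28 | $A_7$ |
| $D_6$ | 12 | $2A_3$ | $A_3+A_2+A_1$ | 29 | $A_7+A_1$ |
| $E_7(a_4)$ | 14 | $D_4+2A_1$ | $A_3+A_2$ | 31 | $D_6+A_1$ |
| $D_5+A_1$ | 16 | $A_5+A_1$ | $2A_2+2A_1$ | 36 | $A_8$ |
| $E_7(a_5)$ | 17 | $A_5+2A_1$ | $2A_2+A_1$ | 39 | $E_6+A_2$ |
| $E_6(a_3)+A_1$ | 18 | $A_5+A_2$ | $4A_1$ | 56 | $D_8$ |
| $D_6(a_2)$ | 18 | $D_4+A_3$ | $3A_1$ | 64 | $E_7+A_1$ |

TABLE 3. Sign type in $E_8$

| Orbit | $d_O$ | $G_P$ | Orbit in $\mathfrak g_P$ |
|---|---|---|---|
| $D_5(a_1)+A_2$ | 19 | $D_5+A_3$ | minimal |
| $D_5(a_1)+A_1$ | 22 | $D_6+A_1$ | minimal |
| $A_4+2A_1$ | 24 | $D_7$ | $(2^4,1^6)$ |
| $D_5(a_1)$ | 25 | $E_6$ | minimal |
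| $A_4+A_1$ | 26 | $E_6+A_1$ | minimal |
| $A_3+2A_1$ | 34 | $D_8$ | $(2^4,1^8)$ |
| $A_2+3A_1$ | 43 | $D_8$ | minimal |
| $A_3$ | 46 | $E_7$ | minimal |
| $A_2+2A_1$ | 47 | $E_7+A_1$ | minimal |
| $A_1$ | 91 | $E_8$ | minimal |

TABLE 4. Pure type in $E_8$

Either $O$ and $O'$ both belong to Table 4, or one of them appears in (3). The closure diagram shows the following.

- The only incomparable pairs in Table 4 are $\{A_3,\ A_2+3A_1\}$ and $\{D_5(a_1),\ A_4+2A_1\}$.
- The orbits $2A_1$ and $A_2+A_1$ are comparable with every orbit.
- The only orbit incomparable with $A_3+A_1$ is $2A_2+2A_1$.
- The only orbit incomparable with $D_4(a_1)+A_1$ is $D_4$.

Four pairs remain. We treat them by enlarging $O'$ to an orbit $O''$, as in Table 5.

| $O$ | $O'$ | $O''$ |
|---|---|---|
| $A_3$ | $A_2+3A_1$ | $2A_2$ |
| $D_5(a_1)$ | $A_4+2A_1$ | $A_4+A_2$ |
| $2A_2+2A_1$ | $A_3+A_1$ | $D_4(a_1)$ |
| $D_4$ | $D_4(a_1)+A_1$ | $A_4$ |

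TABLE 5. The remaining pairs in $E_8$

In each row, $O$ is of pure type, and $O''$ is even, hence Richardson. So $O$ and $O''$ are compatible. Also $O'\le O''$, so $\chi(\gamma)\in Z_{O''}$. Lemma 18 gives $O\le O''$, which is false in every row. This completes the proof of Theorem 4. □
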